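\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\left[ #1\right]}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\begin{center}
{\large\bf Integrable Pensive Billiards in Noncircular Tables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct totally integrable pensive billiards in noncircular tables, answering a question of Khesin. In a pensive billiard the ball slides along the wall before it bounces, by a distance, the delay, which depends on the angle of incidence. For each Diophantine angle $\alpha$ we give an infinite-dimensional family of analytic, strictly convex tables. Each has a smooth delay for which the dynamics on the entire phase cylinder is smoothly conjugate to the rotation by $\alpha$. By contrast, if the delay is non-decreasing then only the disc is totally integrable. The construction is a Newton iteration with the delay as one of the unknowns. It rests on the inversion of an averaging operator, which we reduce to a Fourier multiplier made of two Bessel functions.
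\end{abstract}

\section{Introduction and Results.}

Pensive billiards were introduced by Drivas, Glukhovskiy and Khesin \cite{DGK}. By a {\em table} we mean a smooth convex plane domain whose boundary has positive curvature. Let $s$ be counterclockwise arc length on the boundary, and let $\theta\in(0,\pi)$ be the angle from the tangent to an outgoing chord. Write $B(s,\theta)=(s_1,\theta_1)$ for the usual billiard map. Given a function $\ell$ on $(0,\pi)$, the {\em delay}, the pensive billiard map is
$$P(s,\theta)=(s_1+\ell(\theta_1),\ \theta_1).$$
One choice of delay describes vortex dipoles in a planar fluid. Another describes geodesics on Bialy's ``puck''. Following Bialy, we call $P$ {\em totally integrable} if the phase cylinder is a disjoint union of invariant graphs of continuous functions of $s$.

Khesin \cite[Problem 2]{K} asks whether there are nontrivial integrable pensive billiards. The examples he lists as known are the disc with any delay, and the ellipse with delay zero or half the perimeter. The closest earlier results that we know of are negative. Bialy \cite{B} proved that for $\ell=0$ only the disc is totally integrable. Barbieri and Clarke \cite{BC} ruled out integrability for tall noncircular pucks. We answer the question affirmatively.

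Put $\T=\R/2\pi\Z$. Call $\alpha$ {\em Diophantine} if there are $c_0,\tau>0$ with $|\sin n\alpha|\ge c_0n^{-\tau}$ for all $n\ge1$. We specify a table by its radius of curvature $\rho$, as a function of the direction $\varphi$ of the tangent.

\begin{theorem}\label{main}
For every Diophantine $\alpha$ there are $\beta,\eps_0>0$ with the following property. Let $0<\eps<\eps_0$ and consider the table
\beq\label{table}
\rho(\varphi)=1+\eps\Big(-\tfrac32\sin\alpha\,\cos2\varphi+\tfrac{15}4\beta\sin2\alpha\,\cos4\varphi+\beta^2\tilde\rho(\varphi)\Big).
\eeq
Here $\tilde\rho$ is any real, even, $\pi$-periodic function of mean zero which is holomorphic and bounded by $1$ for $|{\rm Im}\,\varphi|<1$.

Then there are a delay $\ell\in C^\infty(0,\pi)\cap C^0[0,\pi]$, with $\ell(\theta)=\alpha-2\theta+O(\eps)$, and a $C^\infty$ diffeomorphism $H$ from $\T\times\R$ onto the phase cylinder, such that
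$$P(H(x,y))=H(x+\alpha,y).$$
The circles $H(\T\times\{y\})$ are graphs over $s$. Thus $P$ is totally integrable, it has a smooth first integral without critical points, and every orbit is quasi-periodic.
\end{theorem}

These tables fill out an open set in a Banach space of analytic tables with two axes of symmetry. None of them is a disc. Their delays are close to a decreasing function, and some decrease is unavoidable:

\begin{theorem}\label{rigid}
If the delay is continuous and non-decreasing and $P$ is totally integrable, then the table is a disc.
\end{theorem}

{\bf Remark.} We do not claim that the delay of theorem \ref{main} is analytic, or that it is differentiable at the grazing angles $0$ and $\pi$.

The picture behind theorem \ref{main} is as follows. In the unit disc $\theta$ is conserved, and at each bounce $s$ advances by $2\theta+\ell(\theta)$. If this phase varies with $\theta$ then it passes through rational multiples of $2\pi$, and one expects the resonant circles to break when the table is deformed. The delay $\alpha-2\theta$ makes the phase constant and irrational. We keep it so by correcting the delay as we deform the table. The delay thus serves as a counterterm in the sense of Moser \cite{M}. Treschev \cite{T} earlier used a free function, in his case the shape of the wall, to make an ordinary billiard formally conjugate to a rotation near a two-periodic orbit.

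The difficulty is that $\theta$ oscillates along the deformed circles. A correction to the delay acts on the phase of a circle only through its average over that circle. To first approximation this averaging is the Fourier multiplier $J_0$, which has infinitely many real zeros. The term $\cos4\varphi$ in (\ref{table}) is there to move these zeros off the real axis near both ends of the cylinder.

\subsection{Outline}
The proof of theorem \ref{main} has five steps, each with its own section.\\
0. Put the billiard map in a normal form.\\
1. Write down the conjugacy equation and its Newton step.\\
2. Solve the equation up to an exponentially small error.\\
3. Invert the averaging operator.\\
4. Remove the remaining error.

Step 0. {\bf Normal form. (Section \ref{s0})} We use $-\cot\theta$ as the vertical coordinate. This sends the two ends of the cylinder to infinity, and makes the oscillation of the invariant circles of size $\eps$ everywhere.

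Step 1. {\bf The equation. (Section \ref{s1})} A reflection symmetry of the table removes one of the two obstructions in the Newton step. The other one is an equation for the correction to the delay, governed by an averaging operator $\cA$.

Step 2. {\bf Analytic iteration. (Section \ref{s2})} On analytic functions $\cA$ can be inverted approximately, at the cost of shrinking the domain. We reach an error $e^{-c/\eps}$, with $c$ {\em independent of} $\beta$.

Step 3. {\bf Averaging. (Section \ref{s3})} On smooth functions $\cA$ can be inverted exactly. After changes of variable and of weight it is close to the multiplier $J_0+10i\beta J_1$, which has no real zeros. The inverse is bounded by a multiple of $e^{40\beta/\eps}$.

Step 4. {\bf Smooth iteration. (Section \ref{s4})} For small $\beta$ the gain of step 2 outweighs the loss of step 3, and a Nash--Moser iteration converges.

{\bf Appendix.} The appendix proves theorem \ref{rigid} and ends with an open problem.

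\section{A normal form for the billiard map (step 0).}\label{s0}

\subsection{Conventions.}
We fix $\alpha$. We always assume that $\beta\le1/10$ and that $\eps$ is sufficiently small in terms of $\beta$; in particular $\eps\le\beta^4$. Constants never depend on $\eps$ or $\tilde\rho$. They do not depend on $\beta$ either, except where we say so.

Write $\br y=(1+|y|^2)^{1/2}$. All our functions of $(x,y)$ are real for real arguments and $\pi$-periodic in $x$. For maps, periodicity refers to the difference from the identity. We write $\av f$ for the mean of $f$ over real $x$. Let $\sigma(x,y)=(-x,y)$, and set
$$\nabla f(x,y)=f(x+\tfrac\alpha2,y)-f(x-\tfrac\alpha2,y).$$
The operator $\nabla$ exchanges even and odd functions of $x$, and it multiplies $e^{2inx}$ by $2i\sin n\alpha$. So it is invertible on functions of mean zero. In Sobolev norms $\nabla^{-1}$ loses a fixed number of derivatives. On bounded holomorphic functions it costs a factor $Ch^{-\nu}$, $\nu=\tau+1$, if the strip is narrowed by $h$.

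Let $\cH$ be the class of functions of $(x,y)$ which, under the substitution $y=-\cot\delta$, are holomorphic and $\pi$-periodic in both $x$ and $\delta$ on a fixed complex strip. We use the supremum norm, and we allow the strip to be narrowed finitely many times. Note that $d\delta=dy/(1+y^2)$. So if $f$ has norm $O(1)$ in $\cH$, then $\partial_yf=O(\br y^{-2})$ on a fixed strip in $(x,y)$. If $f$ also vanishes at $\delta=0$, then $f$ and $\partial_xf$ are $O(\br y^{-1})$.

\subsection{Chords.}
Arc length is $s(\varphi)=\int_0^\varphi\rho$, and the perimeter is $2\pi$. Label an oriented chord by $(\varphi,\delta)\in\T\times(0,\pi)$, where the tangent directions at its initial and final points are $\varphi-\delta$ and $\varphi+\delta$. As a complex number the chord is
$$e^{i\varphi}(I_c+iI_s),\qquad I_c+iI_s=\int_{-\delta}^{\delta}\rho(\varphi+u)e^{iu}\,du.$$
Its direction is $\varphi+\gamma$, where $\tan\gamma=I_s/I_c$. Its departure and arrival data are therefore
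$$s_\mp=s(\varphi\mp\delta),\qquad\theta_\mp=\delta\pm\gamma .$$
Give the chord the coordinates $(x,y)=(s(\varphi),-\cot\delta)\in\T\times\R$, and put
$$\pi_-(x,y)=(s_-+\theta_-,\,-\cot\theta_-),\qquad\pi_+(x,y)=(s_+-\theta_+,\,-\cot\theta_+).$$
With these coordinates for departures and arrivals, $B=\pi_+\circ\pi_-^{-1}$. Since $\rho$ is even, $s$ and $\gamma$ are odd in $\varphi$, and so $\pi_-=\sigma\pi_+\sigma$.

We look for the delay in the form
\beq\label{delay}
\ell(\theta)=\alpha-2\theta+\lambda(-\cot\theta).
\eeq
Sliding along the wall then takes the arrival $(q,z)$ to the departure $(q+\alpha+\lambda(z),z)$.

\begin{proposition}[Normal form]\label{nf}
We have $\pi_+(x,y)=(x+\eps f,\,y+\eps g)$, where $f$ and $g$ are $O(1)$ in $\cH$ and $f$ vanishes at $\delta=0$. In $\cH$,
\beq\label{g}
g=-\sin\alpha\,\sin2x+b(y)\sin2\alpha\,\sin4x+O(\beta^2),\qquad b(y)=\beta\Big(5-\frac6{1+y^2}\Big).
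\eeq
\end{proposition}

{\bf Proof.} Put $S=\sin\delta$, so that $S^2=1/(1+y^2)$. Since $\rho$ is $\pi$-periodic, $I_c$ and $I_s$ change sign under $\delta\mapsto\delta+\pi$. At $\delta=0$ they vanish to orders at least one and three. Hence $I_c/S=2+O(\eps)$ and $I_s/S^3=O(\eps)$ lie in $\cH$. So $\tan\gamma=\eps S^2\Gamma$ with $\Gamma=O(1)$ in $\cH$. The addition formula for the cotangent gives
$$\eps f=s(\varphi+\delta)-s(\varphi)-\delta+\gamma,\qquad g=\frac{-\Gamma}{1-\eps\,\Gamma\sin\delta\cos\delta}.$$
This proves the first assertion. Formula (\ref{g}) follows from $x=\varphi+O(\eps)$ and
$$\int_{-\delta}^\delta\sin2u\,\sin u\,du=\tfrac43S^3,\qquad\int_{-\delta}^\delta\sin4u\,\sin u\,du=\tfrac8{15}S^3(5-6S^2).$$
QED

\section{The conjugacy equation (step 1).}\label{s1}

\subsection{The equation.}
The unknowns are $\lambda$ and a map $K$ of $\T\times\R$ which is close to the identity and commutes with $\sigma$. The chord $K(x+\alpha,y)$ is to be the successor of the chord $K(x,y)$. Define
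$$X^\pm(x,y)=\pi_\pm\big(K(x\mp\tfrac\alpha2,y)\big),\qquad X=\tfrac12(X^++X^-),$$
and let $\Theta$ be the second component of $X$. With ${\bf e}=(1,0)$, the {\em error} is
\beq\label{E}
E(K,\lambda)=X^+-X^-+\big(\alpha+\lambda(\Theta)\big)\,{\bf e}.
\eeq
If $E=0$, then $\Theta$ is the second component of both $X^+$ and $X^-$, and sliding takes $X^+$ to $X^-$. This says that $\pi_-\circ K$ conjugates the rotation by $\alpha$ to $P$.

We have $X^-=\sigma X^+\sigma$. So $X$ commutes with $\sigma$, the component $E_1$ is even in $x$, and $E_2$ is odd.

\subsection{The Newton step.}
As is usual in conjugacy problems \cite{Z}, write a variation of $K$ as $\dot K=DK\cdot Z$. Here $Z_1$ is odd and $Z_2$ is even. Let $\bar Z$ be the mean of the two functions $Z(x\pm\frac\alpha2,y)$. Then
$$\dot X^\pm=DX^\pm\cdot(\bar Z\mp\tfrac12\nabla Z),\qquad\dot\Theta=D\Theta\cdot\bar Z-\tfrac14DE_2\cdot\nabla Z.$$
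Therefore
\beq\label{lin}
\dot E=-DX\cdot\nabla Z+\dot\lambda(\Theta)\,{\bf e}+\Big\{DE\cdot\bar Z-\tfrac14\lambda'(\Theta)(DE_2\cdot\nabla Z)\,{\bf e}\Big\}.
\eeq
The term in braces is a product of the error and the correction. Dropping it, the equation $E+\dot E=0$ becomes
\beq\label{Z}
\nabla Z=(DX)^{-1}\big(E+\dot\lambda(\Theta)\,{\bf e}\big).
\eeq
The diagonal entries of $DX$ are even and the others are odd. So the first component on the right of (\ref{Z}) is even, and the second is odd and has mean zero. Thus (\ref{Z}) has a solution $Z$, of the required parity, exactly when
\beq\label{A}
\cA\dot\lambda=G,\qquad\hbox{where}\quad(\cA\dot\lambda)(y)=\av{w\,\dot\lambda(\Theta)}.
\eeq
Here $w$ is the upper left entry of $(DX)^{-1}$, and $G=-\av{((DX)^{-1}E)_1}$.

\subsection{The first approximation.}
For $K=(x+\eps\kappa_1,\,y+\eps\kappa_2)$ we have, suppressing $y$,
\begin{align*}
E_1&=\eps\big(-\nabla\kappa_1+(f\circ K)(x-\tfrac\alpha2)+(f\circ K)(-x-\tfrac\alpha2)\big)+\lambda(\Theta),\\
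E_2&=\eps\big(-\nabla\kappa_2+(g\circ K)(x-\tfrac\alpha2)-(g\circ K)(-x-\tfrac\alpha2)\big).
\end{align*}
Define $\lambda_0=-2\eps\av f$. Define $K_0$ by taking the solutions of mean zero of
\begin{align*}
\nabla\kappa_1&=f(x-\tfrac\alpha2)+f(-x-\tfrac\alpha2)-2\av f,\\
\nabla\kappa_2&=\tilde g(x-\tfrac\alpha2)-\tilde g(-x-\tfrac\alpha2),\qquad\tilde g(x,y)=g(x+\eps\kappa_1,y).
\end{align*}
The functions $\kappa_1,\kappa_2,\lambda_0/\eps$ are $O(1)$ in $\cH$, and $\kappa_1$ and $\lambda_0$ vanish at $\delta=0$. So each of
$$f\circ K_0-f,\qquad g\circ K_0-\tilde g,\qquad(\lambda_0(\Theta)-\lambda_0(y))/\eps$$
is $O(\eps\br y^{-2})$. On a fixed complex strip we get
\beq\label{first}
E(K_0,\lambda_0)=O(\eps^2\br y^{-2}),\qquad\Theta=y+\eps V+O(\eps^2\br y^{-2}),
\eeq
where $V(x,y)=(\kappa_2+\tilde g)(x-\frac\alpha2,y)$ is even in $x$.

A term $\sin2nx$ in $\tilde g$ contributes $-\cot n\alpha\,\cos2nx$ to $\kappa_2$, and hence $-\cos2nx/\sin n\alpha$ to $V$. By (\ref{g}),
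\beq\label{V}
V=\cos2x-b(y)\cos4x+O(\beta^2)\qquad\hbox{in }\cH .
\eeq
The coefficients in (\ref{table}) were chosen to produce this formula.

\section{An exponentially small error (step 2).}\label{s2}

Let $|F|_r$ be the supremum of $\br y^2|F|$ over the strip $|{\rm Im}\,x|,|{\rm Im}\,y|<r$. We call $r$ the width. Stopping an analytic iteration just before its domain is used up is a device familiar from Neishtadt's work on averaging \cite{N}.

\begin{proposition}\label{exp}
There are $r_0,c>0$, depending only on $\alpha$, and a holomorphic pair $(K_*,\lambda_*)$, with $K_*$ commuting with $\sigma$, such that
$$|(K_*-K_0,\ \lambda_*-\lambda_0)|_{r_0/2}\le\eps^{3/2},\qquad|E(K_*,\lambda_*)|_{r_0/2}\le e^{-c/\eps}.$$
\end{proposition}

{\bf Proof.} Choose $r_0$ so that the estimates of sections \ref{s0} and \ref{s1} hold on width $2r_0$. Call a pair $(K,\lambda)$ {\em admissible} on a strip if its difference from $(K_0,\lambda_0)$, together with the first and second derivatives of this difference, has norm at most $\eps^{3/2}$ there. For admissible pairs $|X-{\rm id}|+|DX-I|\le C_1\eps$, with a fixed $C_1$.

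Write
$$(\cA-I)F=\av{(w-1)F(\Theta)}+\av{F(\Theta)-F(y)}.$$
For a pair admissible on width $r$, Cauchy's estimate gives
\beq\label{neu}
|(\cA-I)F|_{r-L\eps}\le C\Big(\eps+\frac{C_1}{L-C_1}\Big)|F|_r\le e^{-1}|F|_r,
\eeq
once the constant $L>C_1$ is fixed large enough. Put
$$e_j=\eps^{(7/4)(3/2)^j},\qquad n_j=\lceil\log(1/e_j)\rceil,\qquad h_j=\frac{r_0}{100\cdot2^j}+n_jL\eps,\qquad r_{j+1}=r_j-5h_j .$$
Suppose that $(K_j,\lambda_j)$ is admissible on width $r_j+C_1\eps$, and that its error satisfies $|E|_{r_j}\le e_j$. For $j=0$ this holds by (\ref{first}). Assuming $r_{j+1}\ge r_0/2$, we construct the next pair.

In (\ref{A}) we have $|G|_{r_j}\le Ce_j$. Take
$$\dot\lambda=\sum_{i<n_j}(I-\cA)^iG.$$
By (\ref{neu}), on width $r_j-h_j$ the norm of $\dot\lambda$ is at most $Ce_j$. The norm of $\cA\dot\lambda-G=-(I-\cA)^{n_j}G$ there is at most $Ce_j^2$.

On width $r_j-2h_j$ the right side of (\ref{Z}) therefore has norm at most $Ce_j$, and its mean has norm at most $Ce_j^2$. Discard the mean and solve for $Z$. On width $r_j-4h_j$ the correction $(\dot K,\dot\lambda)$ and its first two derivatives have norm at most $Ch_j^{-\nu-2}e_j$. Add this correction to $(K_j,\lambda_j)$.

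Since $h_j\ge2^{-j}r_0/100$, the sum of these bounds over all $j$ is $O(\eps^{7/4})$. So the new pair is admissible on width $r_j-4h_j\ge r_{j+1}+C_1\eps$. The new error comes from the discarded mean, the braces in (\ref{lin}), and the quadratic Taylor remainder. On width $r_{j+1}$ its norm is at most
$$Ch_j^{-2\nu-4}e_j^2\le e_{j+1}.$$

Let $J$ be the largest index with $\log(1/e_J)\le r_0/(50L\eps)$. We have $\sum_{j<J}n_j\le4\log(1/e_J)$, so
$$r_0-r_J\le\frac{r_0}{10}+20L\eps\log(1/e_J)\le\frac{r_0}2 .$$
Thus the iteration runs as far as $J$. By maximality $\log(1/e_J)>r_0/(75L\eps)$. Take $(K_*,\lambda_*)=(K_J,\lambda_J)$ and $c=r_0/(75L)$. QED

\section{Inverting the averaging operator (step 3).}\label{s3}

From now on all variables are real. Put
$$\|F\|_k=\|\br y^{5/4}F\|_{H^k(\T\times\R)},\qquad M=e^{40\beta/\eps}.$$
Call $F$ {\em regular} if all these norms are finite. The exponent $5/4$ is chosen so that $\br y^{-2}$ is regular and $\br y^{-5/4}$ is integrable. Write
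$$(K,\lambda)=(K_*,\lambda_*)+U,$$
where $U$ is regular and $K$ commutes with $\sigma$.

We use the interpolation inequalities for Sobolev norms and uniform $C^k$ norms. We also use the tame estimates which follow from them for products, compositions, and inverses of maps whose derivative is close to the identity (see \cite[Part II]{H}). The letter $d$ denotes an integer depending only on $\tau$, which we enlarge finitely many times. Constants written $C_k$ may depend on $\beta$.

\begin{proposition}\label{inv}
Let $\beta$ be sufficiently small and let $\|U\|_d\le1/M$. For every regular function $G(y)$ the equation $\cA\dot\lambda=G$ has a regular solution, and
$$\|\dot\lambda\|_k\le C_kM\big(\|G\|_{k+d}+\|U\|_{k+d}\|G\|_d\big),\qquad k\ge0 .$$
\end{proposition}

We first treat a model operator, and then reduce $\cA$ to it.

\subsection{The model operator.}
Let $\frac12\le R\le2$. For a smooth function $m(x,\eta)$ with bounded derivatives, set
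$$(A_m\mu)(\eta)=\av{m(x,\eta)\,\mu(\eta+R\cos2x)}.$$

\begin{lemma}\label{model}
There is an absolute constant $c_1>0$ with the following property. If $\|m-1-10\beta\cos2x\|_{C^4}\le c_1\beta$, then $A_m:L^2(\R)\to H^{1/2}(\R)$ is invertible, and
$$\|A_m^{-1}F\|_{H^k}\le C_k\big(\|F\|_{H^{k+1}}+\|m\|_{C^{k+4}}\|F\|_{H^1}\big).$$
\end{lemma}

{\bf Proof.} For $m=e^{2inx}$ the operator is the Fourier multiplier
$$\av{e^{2inx+i\xi R\cos2x}}=i^nJ_n(R\xi),$$
where $J_n$ is the Bessel function. By van der Corput's lemma its modulus is at most $C(1+|n|)\br\xi^{-1/2}$. In general expand $m=\sum m_n(\eta)e^{2inx}$. Multiplication by $m_n$ on $H^{1/2}$ has norm at most
$$C\|m_n\|_{C^1}\le C(1+|n|)^{-3}\|m\|_{C^4}.$$
Summing over $n$ gives, for every $m$,
\beq\label{bd}
\|A_m\|_{L^2\to H^{1/2}}\le C\|m\|_{C^4}.
\eeq

For $m=1+10\beta\cos2x$ the multiplier is $J_0(R\xi)+10i\beta J_1(R\xi)$. The real functions $J_0$ and $J_1=-J_0'$ have no common zero, and $J_0(\xi)^2+J_1(\xi)^2\sim2/(\pi|\xi|)$ at infinity. So the modulus of this multiplier is at least $C^{-1}\beta\br\xi^{-1/2}$. The inverse operator $H^{1/2}\to L^2$ thus has norm at most $C/\beta$. By (\ref{bd}) and a Neumann series, the same holds for all $m$ as in the lemma.

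Now differentiate $A_m\mu=F$ a total of $k$ times. Difference quotients justify this. By (\ref{bd}),
$$\|\mu^{(k)}\|_{L^2}\le C_k\Big(\|F\|_{H^{k+1}}+\sum_{j=1}^k\|m\|_{C^{j+4}}\|\mu\|_{H^{k-j}}\Big).$$
Induction on $k$ and interpolation give the stated bound. QED

\subsection{Straightening a map of the line.}
Put $\omega(t)=\eps\br{\eps t}^{-5/4}$. The integral of $\omega$ does not depend on $\eps$.

\begin{lemma}\label{str}
Let $F:\R\to\R$ be smooth, with $1\le F(t)-t\le3$. Suppose that the numbers
$$a_k=\max_{1\le j\le k}\ \sup_t\ |(F-{\rm id})^{(j)}(t)|/\omega(t)$$
are finite, and that $a_1\le1$. Let $2R=\lim_{t\to+\infty}(F(t)-t)$. Then there is a diffeomorphism $\psi$ of $\R$ with
$$\psi\circ F=\psi+2R,\qquad\|\psi'-1\|_{C^{k-1}}\le C(k)\,a_k ,$$
where $C(k)$ depends only on $k$.
\end{lemma}

{\bf Proof.} The limit exists because $\omega$ is integrable. The points of an orbit of $F$ are at least $1$ apart, so $\sum_i\omega(F^i(t))\le C$. Hence the products $(F^n)'=\prod_{i<n}F'\circ F^i$ converge locally uniformly. They are bounded away from zero and differ from $1$ by at most $Ca_1$.

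We show by induction on $k\ge2$ that $|(F^n)^{(k)}|\le C(k)a_k$. By the chain rule, $(F^{n+1})^{(k)}$ equals $F'(F^n)\,(F^n)^{(k)}$ plus a sum of terms
$$F^{(j)}(F^n)\prod_{l=1}^j(F^n)^{(k_l)},\qquad j\ge2,\quad\sum k_l=k .$$
Interpolation on unit intervals, together with $a_1\le1$, gives $a_j\le C(k)a_k^{(j-1)/(k-1)}$. Since $(j-1)+\sum(k_l-1)=k-1$, each such term is at most $C(k)\,\omega(F^n)\,a_k$. The discrete Gronwall inequality completes the induction.

Thus $\psi=\lim(F^n-F^n(0))$ exists, is smooth, and satisfies the bounds. Finally
$$\psi\circ F-\psi=\lim\big(F^{n+1}(0)-F^n(0)\big)=2R.$$
QED

\subsection{Proof of proposition \ref{inv}.}

{\bf Rescaling.} Put $y=\eps t$ and $\Theta=\eps\,(t+v(x,t))$. Regard $w$, $\dot\lambda$ and $G$ as functions of $t$. Our equation is
\beq\label{resc}
\av{w\,\dot\lambda(t+v)}=G(t).
\eeq
The function $v$ is even in $x$. By (\ref{first}) and proposition \ref{exp}, it is the sum of three terms. The first is $V(x,y)$. The second is $O(\eps^{1/2}\br y^{-2})$ on a fixed complex strip in $(x,y)$. The third is due to $U$. By the Sobolev inequality, if $d$ is large, the third term and its derivatives up to order $12$ are $O(\eps^{-1}M^{-1}\br y^{-5/4})$.

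Recall that $\eps^{1/2}\le\beta^2$ and $\partial_t=\eps\partial_y$. From (\ref{V}) we get the following estimates, each valid together with its derivatives up to order $10$:
\begin{gather}
v=\cos2x-b\cos4x+O(\beta^2),\qquad w=1+O(\beta^2),\qquad\partial_tv=O(\omega),\label{v1}\\
\partial_t\big(v(0,t)-v(\tfrac\pi2,t)\big)=O(\beta^2\omega).\label{v2}
\end{gather}
Here $b=b(\eps t)$. The term $b\cos4x$ cancels in (\ref{v2}).

{\bf Making the oscillation constant.} Define $F$ by
$$F\big(t+v(\tfrac\pi2,t)\big)=t+v(0,t).$$
Then $F-{\rm id}=2+O(\beta^2)$. By (\ref{v2}), lemma \ref{str} applies with $a_{10}=O(\beta^2)$. So $R=1+O(\beta^2)$, and $\psi'=1+O(\beta^2)$ in $C^9$. Put
$$\eta(t)=\psi\big(t+v(\tfrac\pi2,t)\big)+R,\qquad\Pi(x,t)=\frac{\psi(t+v(x,t))-\eta(t)}R .$$
Then $\eta$ is a diffeomorphism of $\R$. We have $\Pi(0,t)=1$ and $\Pi(\frac\pi2,t)=-1$ {\em exactly}. By (\ref{v1}),
$$\Pi=\cos2x+2b\sin^22x+O(\beta^2)\qquad\hbox{in }C^9 .$$

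{\bf Making the oscillation a cosine.} The function $\Pi$ is even about both $x=0$ and $x=\frac\pi2$. So there are smooth positive functions $\Pi_s$, $\Pi_c$ with
$$\Pi_s^2=\frac{1-\Pi}{2\sin^2x}=1-4b\cos^2x+O(\beta^2),\qquad\Pi_c^2=\frac{1+\Pi}{2\cos^2x}=1+4b\sin^2x+O(\beta^2).$$
The divisions cost two derivatives. Define a new angle $x'$ by
$$e^{ix'}=\Pi_c\cos x+i\,\Pi_s\sin x .$$
The right side has modulus one. We find
\beq\label{xp}
\cos2x'=\Pi,\qquad x'=x-b\sin2x+O(\beta^2),\qquad\frac{\partial x}{\partial x'}=1+2b\cos2x'+O(\beta^2),
\eeq
with errors measured in $C^6$. In the coordinates $(x',\eta)$ we now have
$$\psi(t+v)=\eta+R\cos2x'.$$

{\bf The weight.} The coefficient $2b$ in (\ref{xp}) equals $10\beta$ at both ends of the cylinder, but it changes sign in between. We compensate with the weight $e^\Phi$, where
$$\Phi(t)=\frac{12\beta}\eps\arctan(\eps t)-\frac54\log\br{\eps t}.$$
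Substitute $\dot\lambda=e^\Phi\,(\mu\circ\psi)$ and $G=e^\Phi\,(\hat G\circ\eta)$. Equation (\ref{resc}) becomes $A_m\mu=\hat G$, with the mean taken over $x'$, and with
$$m=w\;e^{\Phi(t+v)-\Phi(t)}\;\frac{\partial x}{\partial x'} .$$
We have $\Phi'=12\beta/(1+y^2)+O(\eps)$, and all higher derivatives of $\Phi$ are $O(\eps)$. Hence, in $C^4$,
$$m=1+\Big(2b+\frac{12\beta}{1+y^2}\Big)\cos2x'+O(\beta^2)=1+10\beta\cos2x'+O(\beta^2).$$
The implied constant does not depend on $\beta$. So lemma \ref{model} applies when $\beta$ is small, and it produces $\mu$.

{\bf The estimate.} Let $\eps^{-*}$ stand for a power of $1/\eps$ which may depend on $k$. Consider the $C^k$ norms of $v$ and $w$, and the suprema of $|D^j\partial_tv|/\omega$ for $j\le k$. By the Sobolev inequality they are at most
$$C_k\eps^{-*}(1+\|U\|_{k+d}).$$
The low norms are bounded by (\ref{v1}). So the tame estimates give a bound of the same form for $a_k$. By lemma \ref{str} and the explicit formulas above, such a bound also holds for the $C^k$ norms of $m$ and of the derivatives of $\psi^{\pm1}$ and $\eta^{\pm1}$.

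The function $\br y^{5/4}e^\Phi$ lies between $e^{-6\pi\beta/\eps}$ and $e^{6\pi\beta/\eps}$, and the derivatives of its logarithm are bounded. Apply lemma \ref{model} and undo the substitutions. We obtain
$$\|\dot\lambda\|_k\le C_k\,\eps^{-*}e^{12\pi\beta/\eps}\big(\|G\|_{k+d}+\|U\|_{k+d}\|G\|_d\big).$$
Since $12\pi<40$, we have $\eps^{-*}e^{12\pi\beta/\eps}\le C_kM$. QED

\section{Removing the error (step 4).}\label{s4}

What remains is a Nash--Moser iteration with an approximate right inverse, as in Zehnder \cite{Z}. We write it out because we need its dependence on $M$. In this section all constants may depend on $\beta$.

\subsection{Three estimates.}
Write $E(U)$ for the error, and suppose $\|U\|_d\le1/M$. Solve (\ref{A}) by proposition \ref{inv}, and then solve (\ref{Z}). This gives a regular correction $\Delta=(\dot K,\dot\lambda)$. After a last enlargement of $d$ we have
\begin{align}
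\|E(U)\|_k&\le C_k(1+\|U\|_{k+d}),\label{a}\\
\|\Delta\|_k&\le C_kM\big(\|E(U)\|_{k+d}+\|U\|_{k+d}\|E(U)\|_d\big),\label{b}\\
\|E(U+W)\|_0&\le C\big(\|E(U)\|_d\|\Delta\|_d+\|W-\Delta\|_d+\|W\|_d^2\big),\label{c}
\end{align}
where in (\ref{c}) we assume $\|U+W\|_d\le1/M$.

For (\ref{a}), note that $E(0)$ is bounded in every norm, by proposition \ref{exp}. The difference $E(U)-E(0)$ is handled by the tame estimates. These apply to compositions with $\Theta$ because, for each $x$, the map $y\mapsto\Theta(x,y)$ is $C^1$-close to the identity. Estimate (\ref{b}) follows from proposition \ref{inv} and the bound for $\nabla^{-1}$. The three terms of (\ref{c}) are the braces in (\ref{lin}), the derivative of $E$ applied to $W-\Delta$, and the Taylor remainder.

\subsection{The choice of $\beta$.}
Put $p=4d+3$. Neither $p$ nor the constant $c$ of proposition \ref{exp} depends on $\beta$. Fix $\beta$ so small that proposition \ref{inv} holds and
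$$800\,p\,\beta<c .$$
We also require $2\beta^2<|\sin\alpha|$, so that $\rho$ is not constant. For small $\eps$,
\beq\label{start}
\|E(0)\|_0\le Ce^{-c/\eps}\le M^{-20p}.
\eeq
By decreasing $\eps$ we can make $M$ larger than any given constant.

\subsection{The iteration.}
Let $S_N$ be the operator which multiplies by $\br y^{5/4}$, discards the frequencies of modulus greater than $N$, and divides by $\br y^{5/4}$. It preserves parity in $x$, and
$$\|S_NW\|_{k+j}\le CN^j\|W\|_k,\qquad\|W-S_NW\|_k\le CN^{-j}\|W\|_{k+j}.$$
Set
$$N_j=M^{(3/2)^j},\qquad U_0=0,\qquad U_{j+1}=U_j+S_{N_j}\Delta_j ,$$
where $\Delta_j$ is the correction at $U_j$. We prove by induction that
\beq\label{ind}
\|U_j\|_d\le1/M,\qquad\|E(U_j)\|_0\le N_j^{-20p}.
\eeq
For $j=0$ this is (\ref{start}). Suppose that (\ref{ind}) holds up to $j$, and that the bounds (\ref{low}) below hold at all earlier indices.

{\bf High norms.} For $i<j$ and $k\ge2d$, estimates (\ref{a}) and (\ref{b}) give
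$$1+\|U_{i+1}\|_k\le1+\|U_i\|_k+CN_i^{2d}\|\Delta_i\|_{k-2d}\le C_kN_i^{2d+1}(1+\|U_i\|_k).$$
So at each step the quantity $(1+\|U_i\|_k)/N_i^p$ is multiplied by at most $C_kN_i^{-1/2}$. It is therefore bounded independently of $i$ and $\eps$. Using (\ref{a}) again, for every $k$,
\beq\label{high}
1+\|U_j\|_k+\|E(U_j)\|_k\le C_kN_j^p .
\eeq

{\bf Low norms.} Interpolating between the norms of index $0$ and $20d$ gives
$$\|E(U_j)\|_{2d}\le CN_j^{-18p+p/10}.$$
Together with (\ref{b}) and (\ref{high}), this yields
\beq\label{low}
\|E(U_j)\|_d+\|\Delta_j\|_d\le N_j^{-16p},\qquad\|\Delta_j\|_k\le C_kN_j^{p+1}.
\eeq
Hence $\|U_{j+1}\|_d\le C\sum_iN_i^{-16p}\le1/M$. Taking $k=d+33p+1$ in (\ref{low}) gives
$$\|\Delta_j-S_{N_j}\Delta_j\|_d\le CN_j^{-32p}.$$
By (\ref{c}),
$$\|E(U_{j+1})\|_0\le CN_j^{-32p}\le N_j^{-30p}=N_{j+1}^{-20p}.$$
This completes the induction. Only finitely many of the constants $C_k$ entered the conditions on $\eps$.

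\subsection{End of the proof of theorem \ref{main}.}
The exponent $p+1$ in (\ref{low}) does not depend on $k$. Interpolating between the two bounds there shows that $\sum_j\|\Delta_j\|_k<\infty$ for every $k$. So $U_j$ converges to a regular $U$ with $\|U\|_d\le1/M$ and $E(U)=0$.

Let $(K,\lambda)$ be the corresponding smooth pair. The function $\lambda$ is $O(\eps)$ and tends to zero at $\pm\infty$. So the delay (\ref{delay}) is smooth on $(0,\pi)$ and continuous on $[0,\pi]$.

The map $\pi_-\circ K$ is uniformly $O(\eps)$-close to the identity in $C^1$, so it is a diffeomorphism of $\T\times\R$. Let $H$ be its composition with the inverse of the coordinate change $(s,\theta)\mapsto(s+\theta,-\cot\theta)$. By section \ref{s1} we have $P(H(x,y))=H(x+\alpha,y)$. Along each circle $y={\rm const}$ we have $\partial s/\partial x=1+O(\eps)$, so its image is a graph over $s$. The first integral is the second component of $H^{-1}$. QED

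\appendix
\section{Non-decreasing delays.}

We prove theorem \ref{rigid} by Bialy's version \cite{B} of E.~Hopf's method. The additional observation is that a non-decreasing delay can only lower the slope of an invariant graph.

Put $p=-\cos\theta$ and pass to the universal cover of the cylinder. Let $L(s,s_1)$ be the length of a chord, and let $k$, $k_1$ be the curvatures at its ends. With subscripts on $L$ denoting derivatives, $p=L_1$, $p_1=-L_2$, and
$$L_{11}=\frac{\sin^2\theta}L-k\sin\theta,\qquad L_{12}=\frac{\sin\theta\sin\theta_1}L>0,\qquad L_{22}=\frac{\sin^2\theta_1}L-k_1\sin\theta_1 .$$
Both $B$ and $P$ preserve the measure $d\mu=ds\,dp$.

Take two points $z,z'$ of one invariant graph, with coordinate differences $\Delta s>0$ and $\Delta p$. Let $(\Delta s_1,\Delta p_1)$ be the differences of their images under $B$, and $(\Delta s_2,\Delta p_1)$ those of their images under $P$. Since $P$ induces a circle homeomorphism of degree one on the graph, $\Delta s_2>0$. Since $\ell$ is non-decreasing,
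\beq\label{mono}
(\Delta s_2-\Delta s_1)\,\Delta p_1\ge0 .
\eeq
If $\Delta s_1=0$, then $L_{12}>0$ gives $\Delta p_1<0$, which contradicts (\ref{mono}). So $\Delta s_1$ never vanishes. It is positive when $z'$ is the translate of $z$ by one period, and hence it is always positive. Now (\ref{mono}) gives
$$\frac{\Delta p_1}{\Delta s_2}\le\frac{\Delta p_1}{\Delta s_1}.$$

Put $r=\Delta s_1/\Delta s>0$. As $z'\to z$,
$$\frac{\Delta p}{\Delta s}=L_{11}+o(1)+\big(L_{12}+o(1)\big)r,\qquad\frac{\Delta p_1}{\Delta s_1}=-L_{22}+o(1)-\frac{L_{12}+o(1)}r .$$
Let $\varpi(z)=\limsup\Delta p/\Delta s$ be the upper right slope at $z$ of the graph through $z$. The graphs are ordered and fill the cylinder, so they vary continuously and $\varpi$ is measurable. It is bounded, because $\varpi\ge L_{11}\ge-\max k$ and $\varpi\circ P\le-L_{22}\le\max k$. Since $r+1/r\ge2$,
$$\varpi-\varpi\circ P\ge L_{11}+2L_{12}+L_{22}=\frac{(\sin\theta+\sin\theta_1)^2}L-k\sin\theta-k_1\sin\theta_1 .$$
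Integrate over the cylinder, using $\int k\sin\theta\,d\mu=\pi^2$. We get
$$\int\frac{(\sin\theta+\sin\theta_1)^2}L\,d\mu\le2\pi^2 .$$

Let $\Lambda$ be the perimeter of the table and $A$ its area. We have $\int(\sin\theta+\sin\theta_1)\,d\mu=\pi\Lambda$, and $\int L\,d\mu=2\pi A$ by Santal\'o's formula. The Cauchy--Schwarz inequality gives $\pi^2\Lambda^2\le2\pi^2\cdot2\pi A$, that is, $\Lambda^2\le4\pi A$. By the equality case of the isoperimetric inequality, the table is a disc. QED

\vskip .3cm
{\sc Open Problem.} The delays of theorem \ref{main} distinguish left from right, since $\ell(0)+\ell(\pi)=2\alpha-2\pi$. Is there a totally integrable pensive billiard in a noncircular table with a smooth delay satisfying $\ell(\pi-\theta)=-\ell(\theta)$ modulo the perimeter?

\begin{thebibliography}{9}
\bibitem{BC} S. Barbieri and A. Clarke, {\em Existence and nonexistence of invariant curves of coin billiards}, arXiv preprint (2024).
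\bibitem{B} M. Bialy, {\em Convex billiards and a theorem by E. Hopf}, Math. Z. 214 (1993), 147--154.
\bibitem{DGK} T. D. Drivas, D. Glukhovskiy and B. Khesin, {\em Pensive billiards, point vortices, and the silver ratio}, arXiv preprint (2024).
\bibitem{H} R. S. Hamilton, {\em The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982), 65--222.
\bibitem{K} B. Khesin, contribution to {\em Open problems in billiards and quantitative symplectic geometry}, arXiv:2602.12896 (2026).
\bibitem{M} J. Moser, {\em Convergent series expansions for quasi-periodic motions}, Math. Ann. 169 (1967), 136--176.
\bibitem{N} A. I. Neishtadt, {\em The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984), 133--139.
\bibitem{T} D. Treschev, {\em Billiard map and rigid rotation}, Physica D 255 (2013), 31--34.
\bibitem{Z} E. Zehnder, {\em Generalized implicit function theorems with applications to some small divisor problems, I}, Comm. Pure Appl. Math. 28 (1975), 91--140.
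\end{thebibliography}

\end{document}
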